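\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{A short proof of the particle approximation of Vlasov equations with a weakly singular force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} We give a short, self-contained proof of a theorem of Hauray and Jabin: for a force in $1/|x|^\alpha$ with $\alpha<1$, particles that are initially well separated in phase space approximate the Vlasov equation on any time interval. We compare the particles with the volume preserving flow of their own field, truncated at the discrete scale. A virial identity shows that the force left out is too weak to disturb this comparison.

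\section{Introduction}
We are concerned with the passage from Newton's equations to a kinetic equation when the interaction is unbounded. Consider $N$ identical particles $Z_i=(X_i,V_i)\in\R^d\times\R^d$ in the mean field scaling,
\begin{equation}\label{ODE}
\dot X_i=V_i,\qquad \dot V_i=\frac1N\sum_{k\ne i}F(X_i-X_k).
\end{equation}
Their empirical measure and its spatial marginal are
\[
\mu_N(t)=\frac1N\sum_i\delta_{Z_i(t)},\qquad \rho_N(t)=\frac1N\sum_i\delta_{X_i(t)}.
\]
The problem is to show that the limits of $\mu_N$ solve the Vlasov equation
\begin{equation}\label{vlasov}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\qquad E=F\star\rho,\qquad \rho=\int f\,dv.
\end{equation}
As in Hauray and Jabin \cite{HJ07}, the dimension is $d\ge2$. We assume that $F$ is $C^1$ outside the origin and that, for some $0<\alpha<1$ and all $x\ne0$,
\begin{equation}\label{boundF}
|F(x)|\le C_F\,(|x|^{-\alpha}+|x|),\qquad |\nabla F(x)|\le C_F\,(|x|^{-1-\alpha}+1).
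\end{equation}
The terms $|x|$ and $1$ cost nothing, and with them the pure power bounds with an exponent in $[-1,0]$ are covered too. The bound on $\nabla^2F$ assumed in \cite{HJ07} is not needed.

By a solution to \eqref{ODE} on $[0,T]$ we mean any continuous trajectory along which the functions $F(X_i-X_k)$ are integrable in time and \eqref{ODE} holds in integrated form. The value $F(0)$ is arbitrary. This includes the two situations considered in \cite{HJ07}, namely trajectories without collisions and regularized forces.

\subsection{Basic quantities}
The discrete scale is $\ep=c_0\,N^{-1/2d}$, with $c_0>0$ fixed, and the initial data satisfy
\begin{equation}\label{data}
|Z_i(0)|\le R_0,\qquad |Z_i(0)-Z_k(0)|\ge\ep\quad\text{for }i\ne k.
\end{equation}
In \cite{HJ07} this hypothesis appears as uniform bounds on the radii $R(0)$, $K(0)$ of the support and on $m(0)$, the ratio of a fixed multiple of $N^{-1/2d}$ to the minimal distance in phase space. The open balls
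\[
B_i=B(Z_i(0),\ep/2)\subset\R^{2d}
\]
are disjoint. Their volume is $1/(MN)$, where $M$ depends only on $d$ and $c_0$.

Next we truncate the force. Fix a smooth function $0\le\chi\le1$ on $\R^d$, supported in $B(0,1)$ and equal to $1$ on $B(0,1/2)$. For $0<r\le1$ let $F_r(x)=(1-\chi(x/r))\,F(x)$. Then $F_r$ is $C^1$, $F_r(0)=0$, and with $C$ independent of $r$,
\begin{equation}\label{boundFr}
\begin{gathered}
|F_r(x)|\le\frac{C}{(|x|+r)^{\alpha}}+C|x|,\qquad
|\nabla F_r(x)|\le\frac{C}{(|x|+r)^{1+\alpha}}+C,\\
|F(x)-F_r(x)|\le C\,|x|^{-\alpha}\,\one_{|x|\le r}\quad\text{for }x\ne0.
\end{gathered}
\end{equation}
Given a solution to \eqref{ODE}, define the truncated field and the remainders
\[
E_r(t,\cdot)=F_r\star\rho_N(t),\qquad e_i(t)=\frac1N\sum_{k\ne i}(F-F_r)(X_i(t)-X_k(t)).
\]
With $b(t,x,v)=(v,E_r(t,x))$, the system becomes
\begin{equation}\label{split}
\dot Z_i=b(t,Z_i)+(0,e_i).
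\end{equation}
The vector field $b$ is continuous, $C^1$ and globally Lipschitz in $(x,v)$, and divergence free. Hence its flow $\Phi_t$, with $\Phi_0=\mathrm{Id}$, consists of volume preserving diffeomorphisms. The proof propagates only two quantities, both continuous and nondecreasing in $t$:
\[
D(t)=\sup_{s\le t}\,\max_i\,\sup_{z\in B_i}|\Phi_s(z)-Z_i(s)|,\qquad
J(t)=\max_i\int_0^t|e_i(s)|\,ds.
\]

\subsection{Main results}
We write $|S|$ for the Lebesgue measure of a set $S$ and $S^r$ for the set of points at distance at most $r$ from $S$. The first result contains the long time bounds of \cite[Theorem 1.2]{HJ07}.

\begin{theorem}\label{bounds}
Assume \eqref{boundF} and \eqref{data}, and let $T>0$. There exist $C$ and $\tilde N$, depending only on $d,\alpha,C_F,R_0,c_0,T$, with the following property. If $N\ge\tilde N$, every solution to \eqref{ODE} on $[0,T]$ satisfies, for $0\le s\le t\le T$ and $i\neq k$,
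\[
|Z_i(t)|\le C,\qquad |Z_i(t)-Z_k(t)|\ge\frac\ep C,\qquad \int_s^t|\dot V_i|\le C\,(t-s+\ep),
\]
and $\mu_N(t,S)\le M\,|S^{C\ep}|$ for every Borel set $S\subset\R^{2d}$.
\end{theorem}

From it we deduce the main theorem of that paper, \cite[Theorem 1.3]{HJ07}.

\begin{theorem}[Hauray and Jabin]\label{limit}
Assume \eqref{boundF}, let $T>0$, and consider solutions to \eqref{ODE} on $[0,T]$, with $N\to\infty$, which satisfy \eqref{data} for fixed $R_0$ and $c_0$. Then every weak-$*$ limit point $f$ of $\mu_N$ in $L^\infty([0,T],M^1(\R^{2d}))$ belongs to $L^\infty([0,T],L^1\cap L^\infty(\R^{2d}))$, is compactly supported, and solves \eqref{vlasov} in the sense of distributions.

The same holds if the $N$-th system is driven by a force $F^N$ which satisfies \eqref{boundF} with the same constants and converges to $F$ locally uniformly outside the origin.
\end{theorem}

For Lipschitz forces the limit is classical \cite{BH,Do}, and we refer to \cite{Ja} for a survey. The original proof of Theorem \ref{limit} gives short time bounds first. It then reaches long times by following parallelograms in phase space through a sequence of scales. Hauray and Jabin later found a simpler proof \cite{HJ15}, the simplest that we know of, which also allows more general data and gives a rate. It compares $\mu_N$, in the infinite Wasserstein distance, with the solution to \eqref{vlasov} issued from a mollification of $\mu_N(0)$, and so relies on the existence and stability theory of \eqref{vlasov}. Both proofs propagate a discrete derivative of the singular field, averaged over time windows of length $\ep$, and both sort the neighbours of a particle by position and by velocity.

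More singular forces have since been treated for random initial data, by Grass \cite{Gr} along trajectories and by a duality method in \cite{BDJ,DJ}. Those results do not apply to a prescribed sequence of configurations.

The present proof uses no time windows, no sorting by velocity, no difference quotient of the singular field, and no theory of \eqref{vlasov}. We take $r$ of order $\ep$. As long as $D\le r$, conservation of volume bounds the density, so that $E_r$ is Lipschitz. As long as $J$ is also a small fraction of $\ep$, the distance in phase space between two particles changes by a bounded factor at most. A virial identity then gives $J\le C\ep^{d-\alpha}$, which is much smaller than $\ep$, and the argument closes.

Several ingredients are borrowed. Propagating the minimal distance and integrating the force in time through an encounter are the central ideas of \cite{HJ07}. Spreading each particle over a small ball and transporting these balls by an incompressible flow comes from \cite{HJ15}, where the flow is that of the nonlinear equation. Grass \cite{Gr} compares trajectories with characteristics and estimates collisions one by one. The multiplier in Lemma \ref{encounter} is the Morawetz type multiplier used for kinetic equations by Lions and Perthame \cite{LP}. A related virial argument along trajectories appears in \cite{MMP}, and Morawetz estimates are applied to mean field limits with noise in \cite{NN}. None of the results of these papers is used in the proofs.

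From now on $C$ denotes constants depending only on $d,\alpha,C_F,R_0,c_0,T$, and never on $N$, $r$ or the time $\tau$ below. Sections \ref{secbounds} and \ref{seclimit} prove the two theorems. Section \ref{secext} shows that the argument also handles less separated data.

\section{Proof of Theorem \ref{bounds}}\label{secbounds}
We estimate the truncated field, then the effect of one close neighbour, and conclude by continuity in time.

\subsection{Estimate on the density and on $E_r$}
\begin{lemma}\label{density}
Let $0<r\le1$ and $\tau\le T$, and assume that $D(\tau)\le r$ and $J(\tau)\le1$. Then for all $t\le\tau$, $x\in\R^d$, $s\ge r$ and all Borel sets $S$,
\begin{gather}
\mu_N(t,S)\le M\,|S^r|,\qquad \rho_N(t,\overline B(x,s))\le C\,s^d,\label{count}\\
|Z_i(t)|+|E_r(t,X_i(t))|\le C,\qquad |\nabla E_r(t,x)|\le C.\label{field}
\end{gather}
\end{lemma}

\begin{proof}
The sets $\Phi_t(B_i)$ are disjoint and have volume $1/(MN)$. If $Z_i(t)\in S$, then $\Phi_t(B_i)\subset S^r$. Comparing volumes gives the first inequality in \eqref{count}.

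Let $K=K(t)=1+\max_i|Z_i(t)|$ and take $S=\overline B(x,s)\times\overline B(0,K-1)$. Since $S^r\subset\overline B(x,2s)\times\overline B(0,K)$, we obtain
\[
\rho_N(t,\overline B(x,s))\le C\,(Ks)^d\qquad\text{for }s\ge r.
\]
Moreover $\rho_N$ has mass one. Thus for $\gamma=\alpha$ and $\gamma=1+\alpha$, which both lie in $(0,d)$,
\begin{equation}\label{potential}
\begin{split}
\int\frac{\rho_N(t,dy)}{(|x-y|+r)^\gamma}
&\le\gamma\int_r^\infty\rho_N(t,\overline B(x,s))\,\frac{ds}{s^{1+\gamma}}\\
&\le C\int_0^\infty\min\big(1,(Ks)^d\big)\,\frac{ds}{s^{1+\gamma}}\le C\,K^\gamma.
\end{split}
\end{equation}
With $\gamma=\alpha$, \eqref{boundFr} gives $|E_r(t,X_i(t))|\le CK(t)$. Hence by \eqref{split},
\[
K(t)\le1+R_0+J(\tau)+C\int_0^tK(s)\,ds,
\]
and $K\le C$ by Gronwall's lemma. This completes \eqref{count} and gives the first bound in \eqref{field}. The second one follows from \eqref{boundFr} and \eqref{potential} with $\gamma=1+\alpha$.
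\end{proof}

\subsection{Estimate on a close encounter}
The next lemma will be applied to the relative motion of two particles. It says that, once integrated in time, the singularity $|x|^{-\alpha}$ costs no more than its value at $|x|=r$.

\begin{lemma}\label{encounter}
Let $\tau\le T$ and let $z=(x,v):[0,\tau]\to\R^{2d}$ be absolutely continuous, with $\dot x=v$. Assume that for some $\ell>0$ and $A\ge1$,
\begin{equation}\label{pair}
\frac\ell A\le|z(t)|\le A\ell\quad\text{on }[0,\tau],\qquad \int_0^\tau|\dot v|\,dt\le A\ell.
\end{equation}
Let $I_s=\{t\in[0,\tau]:|x(t)|\le s\}$. Then $|I_0|=0$, and for every $r>0$,
\[
\int_{I_r}\frac{dt}{|x(t)|^\alpha}\le\frac{C_A}{r^\alpha}\,\Big(|I_{2r}|+\frac r\ell\,\one_{|x(0)|\le2r}\Big),
\]
where $C_A$ depends only on $A$, $\alpha$ and $T$.
\end{lemma}

\begin{proof}
For $s>0$ and almost every $t$,
\[
\begin{split}
\frac d{dt}\,\frac{x\cdot v}{\sqrt{|x|^2+s^2}}
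&=\frac{s^2|v|^2+|x|^2|v|^2-(x\cdot v)^2}{(|x|^2+s^2)^{3/2}}+\frac{x\cdot\dot v}{\sqrt{|x|^2+s^2}}\\
&\ge\frac{|v|^2}{3s}\,\one_{I_s}-|\dot v|.
\end{split}
\]
The function being differentiated is bounded in modulus by $A\ell$. Integrating in time, we get $\int_{I_s}|v|^2\,dt\le9A\,s\ell$. Also $|x|^2\le As\ell$ on $I_s$. Since $|x|^2+|v|^2\ge\ell^2/A^2$, it follows that
\[
|I_s|\le(9+T)\,A^3\,\frac s\ell.
\]
In particular $|I_0|=0$, and because $\alpha<1$,
\[
\int_{I_r}\frac{dt}{|x|^\alpha}\le\sum_{n\ge0}(2^{-n-1}r)^{-\alpha}\,|I_{2^{-n}r}|\le\frac{C_A}{r^\alpha}\,\frac r\ell.
\]
This proves the lemma if $|x(0)|\le2r$, and there is nothing to prove if $I_r$ is empty. In the remaining case $x$ crosses the shell $r\le|x|\le2r$ at speed at most $A\ell$, so that $r/\ell\le A\,|I_{2r}|$.
\end{proof}

\subsection{Conclusion of the proof}
Under the hypotheses of Lemma \ref{density}, $b(t,\cdot)$ is $L$-Lipschitz for $t\le\tau$, with a constant $L$ that does not depend on $N$, $r$ or $\tau$. We may therefore choose
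\[
\Lambda=e^{LT},\qquad r=\Lambda\ep,
\]
and take $N$ large enough that $r\le1$. As $D(0)=\ep/2$ and $J(0)=0$, there is a largest $\tau\in[0,T]$ such that
\begin{equation}\label{boot}
D(\tau)\le r,\qquad J(\tau)\le\frac{\ep}{4\Lambda}.
\end{equation}
Lemma \ref{density} applies on $[0,\tau]$. We shall show that both inequalities in \eqref{boot} are strict.

\medskip
{\em Step 1: Control of $D$.} For $z\in B_i$, the curve $\Phi_t(z)$ solves \eqref{split} without the term $e_i$. Gronwall's lemma gives
\[
D(\tau)\le\Lambda\,\Big(\frac\ep2+J(\tau)\Big)\le\frac34\,r.
\]

\medskip
{\em Step 2: Control of the relative motions.} Fix $i\ne k$ and let $z=(x,v)=Z_i-Z_k$ and $\ell=|z(0)|\ge\ep$. By \eqref{split} and \eqref{boot},
\[
|\dot z|\le L|z|+|e_i|+|e_k|,\qquad \int_0^\tau(|e_i|+|e_k|)\,dt\le\frac{\ell}{2\Lambda}.
\]
Gronwall's lemma, used forward and backward in time, yields for $t\le\tau$
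\[
|z(t)|\le\Lambda\ell+\frac\ell2,\qquad \ell\le\Lambda\,|z(t)|+\frac\ell2.
\]
Thus $\ell/(2\Lambda)\le|z(t)|\le2\Lambda\ell$. Integrating the bound on $|\dot z|$, we see that \eqref{pair} holds with $A=2\Lambda(1+LT)$.

\medskip
{\em Step 3: Control of $J$.} Apply Lemma \ref{encounter} to each $Z_i-Z_k$, note that $r/\ell\le\Lambda$, and sum over $k$. By the last bound in \eqref{boundFr},
\begin{equation}\label{sum}
\int_0^\tau|e_i|\,dt\le\frac C{r^\alpha}\,\Big(\int_0^\tau\rho_N\big(t,\overline B(X_i(t),2r)\big)\,dt+\Lambda\,\rho_N\big(0,\overline B(X_i(0),2r)\big)\Big).
\end{equation}
By \eqref{count} the parenthesis is at most $Cr^d$, so $J(\tau)\le C\ep^{d-\alpha}$. Since $d-\alpha>1$, this is less than $\ep/(4\Lambda)$ when $N\ge\tilde N$.

\medskip
Both inequalities in \eqref{boot} are therefore strict, and $\tau=T$ by continuity. The bounds on $|Z_i|$ and on $\mu_N$ in the theorem come from Lemma \ref{density}, and the bound on the minimal distance from Step 2. Finally $|\dot V_i|\le C+|e_i|$ by \eqref{field}, and $J(T)\le\ep$, which gives the bound on $\int_s^t|\dot V_i|$.\qed

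\section{Convergence of the empirical measure}\label{seclimit}
We now prove Theorem \ref{limit}, directly for forces $F^N$ that may depend on $N$. We keep $r=\Lambda\ep$, which tends to $0$, and write $E^N=F^N_r\star\rho_N$ for the truncated field. Let $f$ be the weak-$*$ limit of a subsequence.

\medskip
{\em Step 1: Bounds on $f$.} By Theorem \ref{bounds}, for large $N$ the measures $\mu_N(t)$ are supported in a fixed closed ball, and
\[
|Z_i(t)-Z_i(s)|\le C\,(|t-s|+\ep).
\]
Each curve $t\mapsto\mu_N(t)$ is continuous and $\ep\to0$, so these curves are equicontinuous for the bounded Lipschitz distance. By Ascoli's theorem, after a further extraction, $\mu_N(t)$ converges weakly for every $t$. By dominated convergence the limit is a representative of $f$. Thus each $f(t)$ is a probability measure supported in the same ball. For every open ball $U\subset\R^{2d}$,
\[
f(t,U)\le\liminf\mu_N(t,U)\le M\,\lim|U^{C\ep}|=M\,|U|.
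\]
Hence $f(t)$ has a density, with $0\le f\le M$. It follows that $\rho\le C$.

\medskip
{\em Step 2: Convergence of the field.} Fix $t$ and $0<\sigma\le1$, and let $N$ be so large that $r\le\sigma$. The function $F^N_r-F^N_\sigma$ vanishes unless $r/2\le|x|\le\sigma$, so it is bounded by $C\sigma\,(|x|+r)^{-1-\alpha}$. By \eqref{potential} and the bound on $\rho$,
\[
|E^N-F^N_\sigma\star\rho_N|\le C\sigma,\qquad |E-F_\sigma\star\rho|\le C\sigma^{d-\alpha}.
\]
The kernels $F^N_\sigma$ converge locally uniformly to the continuous kernel $F_\sigma$, so $F^N_\sigma\star\rho_N\to F_\sigma\star\rho$ pointwise. Letting $N\to\infty$ and then $\sigma\to0$, we find that $E^N(t,x)\to E(t,x)$. The convergence is locally uniform in $x$, because $|\nabla E^N|\le C$.

\medskip
{\em Step 3: The equation.} Let $\phi\in C_c^\infty([0,T)\times\R^{2d})$. Differentiating $\phi(t,Z_i(t))$ by means of \eqref{split} and averaging over $i$, we obtain
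\begin{multline*}
\Big|\int\phi(0)\,d\mu_N(0)+\int_0^T\!\!\int\big(\partial_t\phi+v\cdot\nabla_x\phi+E^N\cdot\nabla_v\phi\big)\,d\mu_N(t)\,dt\Big|\\
\le\|\nabla_v\phi\|_\infty\,J(T)\le\|\nabla_v\phi\|_\infty\,\ep.
\end{multline*}
The inner integral is bounded by \eqref{field}, and it converges for every $t$ by Steps 1 and 2. Dominated convergence gives the weak formulation of \eqref{vlasov}, with initial datum $f(0)=\lim\mu_N(0)$.\qed

\section{Less separated initial data}\label{secext}
This last section is not needed for Theorem \ref{limit}. It shows that the proof does not owe its brevity to the strong separation in \eqref{data}. Let $1\le\beta<d-\alpha$, let $\ep$ be any small parameter, and replace \eqref{data} by
\[
|Z_i(0)|\le R_0,\qquad \min_{i\ne k}|Z_i(0)-Z_k(0)|\ge\ep^\beta,\qquad \sup_z\mu_N(0,B(z,\ep))\le M_0\,\ep^{2d}.
\]
Then Theorem \ref{bounds} holds for $\ep$ small enough, with minimal distance $\ep^\beta/C$ and with constants depending on $M_0$ and $\beta$ instead of $c_0$. Theorem \ref{limit} holds if $\ep\to0$. The proof requires three changes.
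\begin{enumerate}
\item The sets $\Phi_t(B_i)$ may overlap, but a point belongs to at most $NM_0\ep^{2d}$ of them. So Lemma \ref{density} holds with $M=M_0\ep^{2d}/|B_1|$, which is independent of $\ep$.
\item In \eqref{boot} we require $J(\tau)\le\ep^\beta/(4\Lambda)$. Steps 1 and 2 of Section 2.3 are unchanged, since $\ep^\beta\le\ep$ and $\ell\ge\ep^\beta$.
\item The inequality $r/\ell\le\Lambda$ fails only when $\ell<\ep$, that is for a proportion at most $M_0\ep^{2d}$ of the indices $k$. These add at most $\Lambda M_0\ep^{2d+1-\beta}\le C\ep^d$ to the parenthesis in \eqref{sum}. So again $J(\tau)\le C\ep^{d-\alpha}$, which is less than $\ep^\beta/(4\Lambda)$ for small $\ep$.
\end{enumerate}
The corresponding condition in \cite[Theorem 1]{HJ15} is $\beta<(d+\alpha)/(1+\alpha)$. The range obtained here is larger for $d\ge3$ and smaller for $d=2$.

\begin{thebibliography}{99}
\bibitem{BH} W. Braun and K. Hepp, The Vlasov dynamics and its fluctuations in the $1/N$ limit of interacting classical particles, {\em Comm. Math. Phys.} 56 (1977), 101--113.

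\bibitem{BDJ} D. Bresch, M. Duerinckx and P.-E. Jabin, A duality method for mean-field limits with singular interactions, arXiv:2402.04695.

\bibitem{Do} R. L. Dobrushin, Vlasov equations, {\em Funct. Anal. Appl.} 13 (1979), 115--123.

\bibitem{DJ} M. Duerinckx and P.-E. Jabin, A duality method for mean-field limits with singular interactions: The 2D Vlasov-Poisson equation and fluctuations, arXiv:2608.04104.

\bibitem{Gr} P. Grass, {\em Microscopic derivation of Vlasov equations with singular potentials}, Ph.D. thesis, LMU M\"unchen, 2019, arXiv:2105.06509.

\bibitem{HJ07} M. Hauray and P.-E. Jabin, $N$-particles approximation of the Vlasov equations with singular potential, {\em Arch. Ration. Mech. Anal.} 183 (2007), 489--524. Theorem numbers refer to the preprint of October 2003, arXiv:math/0310039.

\bibitem{HJ15} M. Hauray and P.-E. Jabin, Particle approximation of Vlasov equations with singular forces: propagation of chaos, {\em Ann. Sci. \'Ec. Norm. Sup\'er.} 48 (2015), 891--940, arXiv:1107.3821.

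\bibitem{Ja} P.-E. Jabin, A review of the mean field limits for Vlasov equations, {\em Kinet. Relat. Models} 7 (2014), 661--711.

\bibitem{LP} P.-L. Lions and B. Perthame, Lemmes de moments, de moyenne et de dispersion, {\em C. R. Acad. Sci. Paris S\'er. I} 314 (1992), 801--806.

\bibitem{MMP} C. Marchioro, E. Miot and M. Pulvirenti, The Cauchy problem for the 3-D Vlasov-Poisson system with point charges, {\em Arch. Ration. Mech. Anal.} 201 (2011), 1--26.

\bibitem{NN} P. T. Nam and T. T. Nguyen, Propagation of chaos with singular potentials: A weighted duality approach, arXiv:2611.25687.
\end{thebibliography}

\end{document}
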